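\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{war*}{Achtung!}
\newtheorem*{notat*}{Notation}

\newcommand{\T}{\mathsf{T}}
\newcommand{\Tf}{\mathsf{T}^{\mathrm{fppf}}}
\newcommand{\Tw}{\mathsf{T}^{\mathrm{weak}}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Hv}{\mathcal{H}_{\mathrm{val}}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
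\newcommand{\PP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\colim}{colim}

\title[Flat covers vs closed immersions]
{Flat covers vs closed immersions, a valuative lifting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem of lifting flat covers along closed immersions. Our main result is that every nonzero quotient of a valuation ring with algebraically closed fraction field is a point of the fppf topos. We deduce that, up to refinement, an fppf cover of a closed subscheme of an affine scheme lifts to an admissible blow-up, and that over a Pr\"ufer domain no blow-up is needed. This settles de Jong's lifting question over $\ZZ/p^n$ and $k[t]/(t^n)$, and Schr\"oer's question on quotients of fppf-local rings for valuation rings. We reduce the problem to a statement of local algebra, which we then prove: the equation of a hypersurface is never integral over the product of the maximal ideal and the annihilator of a nonzero finitely generated module of finite projective dimension.
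\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section*{Introduction}

\subsection*{How far does a cover extend?}

Let $A$ be a ring and $I$ an ideal. An \'etale, smooth or syntomic algebra over $A/I$ is locally presented by the expected number of equations, and lifting those equations to $A$ locally produces an algebra of the same kind. For this reason, the direct image along a closed immersion is exact on abelian sheaves for the corresponding topologies. A flat algebra can have many more equations than unknowns, and then the argument breaks down. The resulting problem has appeared in three forms.

\begin{itemize}
\item[i.] \emph{Lifting.} De Jong \cite{dJa} asks whether the direct image is still exact for the fppf topology; see also \cite[\emph{Exactness of big pushforward}]{Stacks}. As a test, he asks whether a finite flat cover of $A/I$, for $A$ Artinian local, is always refined by the reduction of a finite flat cover of $A$.
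\item[ii.] \emph{Points.} The points of the fppf topos are the local rings over which every fppf cover splits, called \emph{fppf-local}. De Jong \cite{dJb} proposes to approach (i) through them, his example being the valuation ring of Puiseux series. Gabber and Kelly \cite[Lem.~3.5]{GK} show that a failure of exactness must be visible on a quotient of a point. Schr\"oer \cite[\S4]{Sch} asks whether nonzero quotients of fppf-local rings are fppf-local, and proves that quotients by prime ideals are.
\item[iii.] \emph{Axioms.} Wraith \cite{Wra} conjectured that the fppf topos classifies the local rings in which nonconstant monic polynomials have roots, a property which passes to nonzero quotients. See \cite[\S21]{Ble} for a discussion.
\end{itemize}

The positive results just recalled require either the cover to be a complete intersection or the quotient to be a domain. To our knowledge, no answer has been published even in the following case, or in its analogue for the dual numbers:
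\[ \mbox{\textit{Does every nonzero finite flat $\ZZ/p^2$-algebra map to $\overline{\ZZ}_p/p^2$?}} \]

\subsection*{Doctrines and their direct images}

Di Liberti, Tarantino and Ye \cite[\S2]{DTY} attach to a doctrine the class of geometric morphisms whose direct images preserve its structure, and show that this is one half of a Galois connection. A question about the exactness of direct images thereby becomes a question about an inclusion of doctrines. Moreover, very different classes of morphisms can have the same doctrine, so that the inclusion can be checked against a small and convenient class. Their example is that of the $\beta$-maps, which already determine the doctrine of pretopoi.

We phrase our reduction in similar language, taking as direct images those of closed immersions, observed at a valuation point. The convenient class turns out to come from complete discrete valuation rings, and this makes the problem Noetherian. The Galois connection does not solve the Noetherian problem, which needs a separate geometric argument.

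\subsection*{Contribution and structure of the paper}

In Section~\ref{sec:doctrines} we set up the Galois connection. In Section~\ref{sec:val} we introduce \emph{valuative logic} and give a test for membership in its doctrine (Proposition~\ref{prop:test}).

Section~\ref{sec:shamash} contains the geometric argument. Let $f$ be a nonzerodivisor in the maximal ideal $\fm$ of a Noetherian local ring $P$, and let $M\neq0$ be finitely generated of finite projective dimension over $P/fP$. A theorem of Shamash \cite{Sha} implies that $f\notin\fm\cdot\ann_PM$. We show that $f$ is not even in the integral closure of this ideal (Theorem~\ref{thm:hypersurface}). In Section~\ref{sec:points} we deduce our main result.

\begin{thm*}[\ref{thm:main}]
Let $V$ be a valuation ring with algebraically closed fraction field and let $I\subsetneq V$ be any ideal. Then $V/I$ is fppf-local.
\end{thm*}

There is no restriction on the rank or the characteristic. It follows that the higher fppf direct images along a finitely presented closed immersion vanish at every valuation point (Corollary~\ref{cor:exact}). It also follows that de Jong's lifting question has a positive answer over every truncated discrete valuation ring, and in particular that the answer to the displayed question is yes (Corollary~\ref{cor:truncated}).

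In Section~\ref{sec:lifting} we return to arbitrary rings.

\begin{thm*}[\ref{thm:lifting} and \ref{cor:prufer}]
Let $I$ be a finitely generated ideal of a ring $A$ and let $B$ be an fppf $A/I$-algebra. There are a blow-up $X'\to\Spec A$ with centre supported in $\Spec A/I$, an fppf cover $Y\to X'$, and an $A$-morphism $Y\otimes_AA/I\to\Spec B$. If $A$ is a Pr\"ufer domain, for instance a Dedekind domain, one can take $X'=\Spec A$.
\end{thm*}

\begin{war*}
The questions in (i) and (ii) were asked for general rings, where de Jong expects a negative answer. We settle them for the bases just described, and for other bases only up to a blow-up. We do not claim that the blow-up can always be omitted, and our results should not be read as evidence for Wraith's conjecture in general.
\end{war*}

\begin{notat*}
Rings are commutative, and \emph{fppf} means faithfully flat and of finite presentation. Valuation rings are domains; we call one \emph{algebraically closed} if its fraction field is. We write $K(x)$ for the Koszul complex on a sequence $x$. If a complex $C$ has total homology of finite length, $\chi(C)$ denotes the alternating sum of the lengths of its homology modules.
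\end{notat*}

\subsection*{AI declaration}
The results and the text of this paper were produced by an AI model.

\section{Doctrines of covers}\label{sec:doctrines}

We first recall how to compute the stalks of a direct image. We then adapt the Galois connection of \cite{DTY} to this computation.

\subsection{Points and direct images}

For a ring $R$, let $\Fc_R$ be the topos of fppf sheaves on affine $R$-schemes of finite presentation. We extend a sheaf $F$ to all $R$-algebras $O$ by
\[ F(O)=\colim_{A\to O}F(A), \]
where $A$ ranges over the finitely presented $R$-algebras. The extension commutes with filtered colimits in $O$.

\begin{defn}[fppf-local rings, \cite{Sch}]
A ring $O$ is \emph{fppf-local} if it is local and every fppf $O$-algebra admits an $O$-algebra map to $O$.
\end{defn}

If the $R$-algebra $O$ is fppf-local, then $F\mapsto F(O)$ is the stalk functor of a point of $\Fc_R$, and all points arise in this way; see \cite[\S2]{GK} and \cite[Cor.~21.11]{Ble}.

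A finitely generated ideal $J\subseteq R$ induces a geometric morphism $i\colon\Fc_{R/J}\to\Fc_R$ with $(i_*F)(A)=F(A/JA)$. Passing to the colimit, we obtain
\begin{equation}\label{eq:stalk}\tag{$\star$}
(i_*F)(O)=F(O/JO).
\end{equation}

\subsection{A Galois connection}

The doctrines of \cite{DTY} are pseudomonads on finitely complete categories. We only need to keep track of which maps are to be covers, so a more modest notion will do.

\begin{defn}[Axioms and doctrines]
An \emph{axiom} is a homomorphism $\varphi\colon A\to B$ of finitely generated rings. A ring $O$ \emph{satisfies} $\varphi$ if every homomorphism $A\to O$ extends along $\varphi$. A \emph{doctrine} is a set of axioms.
\end{defn}

Choosing presentations
\begin{equation}\label{eq:pres}
A=\ZZ[a]/(h_1,\dots,h_l),\qquad B=A[x]/(g_1,\dots,g_m),
\end{equation}
with $a$ and $x$ finite tuples of variables and $g_j\in\ZZ[a,x]$, we can read $\varphi$ as the regular sequent $h(a)=0\vdash\exists x\;g(a,x)=0$.

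\begin{exa}[Flat covers and weak covers]
We write $\Tf$ for the doctrine of faithfully flat axioms. Call a finitely presented ring map $A\to B$ a \emph{weak cover} if there is a finitely presented $B$-module $N$, flat over $A$, with $N\otimes_A\kappa(\fp)\neq0$ for every prime $\fp$ of $A$. We write $\Tw$ for the doctrine of axioms which are weak covers. Taking $N=B$ shows that $\Tf\subseteq\Tw$.
\end{exa}

\begin{defn}[Probes and logics]
A \emph{probe} is a pair $(O,I)$ of a local ring and a proper ideal. It \emph{preserves} an axiom if $O/I$ satisfies it. A \emph{logic} is a class of probes.
\end{defn}

The terminology comes from \eqref{eq:stalk}. If $O$ is a point of $\Fc_R$ and $I=JO$, then $(O,I)$ preserves $\varphi$ exactly when $i_*$ sends the map of sheaves represented by $\Spec B\to\Spec A$ to a map which is surjective on the stalk at $O$.

\begin{constr}[The connection]
For a doctrine $\T$, let $\Hc_{\T}$ be the class of probes preserving every axiom of $\T$. For a logic $\Hc$, let $\T^{\Hc}$ be the set of axioms preserved by every probe of $\Hc$. By construction,
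\[ \Hc\subseteq\Hc_{\T}\quad\Longleftrightarrow\quad\T\subseteq\T^{\Hc}. \]
\end{constr}

\begin{lem}\label{lem:approx}
A probe $(O,I)$ lies in $\Hc_{\Tf}$ if and only if $O/I$ is fppf-local. It lies in $\Hc_{\Tw}$ if and only if every weak cover of $O/I$ has a retraction.
\end{lem}
\begin{proof}
A ring satisfies an axiom if and only if all base changes of the axiom to that ring have retractions. Both kinds of cover are stable under base change. Conversely, a cover of either kind is the base change of an axiom of the same kind, by Noetherian approximation. Indeed, flatness descends to a finitely generated subring by \cite[11.2.6]{EGA}. The condition on fibres says that the support of $N$, cut out by its zeroth Fitting ideal, surjects onto the base, and this descends by \cite[8.10.5]{EGA}.
\end{proof}

\section{Valuative logic}\label{sec:val}

We now introduce the logic we are interested in, and show that its doctrine can be computed from Noetherian data.

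\subsection{The logic}

\begin{defn}[Valuative logic]
The logic $\Hv$ consists of the probes $(V,I)$ in which $V$ is an algebraically closed valuation ring.
\end{defn}

By Lemma~\ref{lem:approx}, our aim is the inclusion $\Hv\subseteq\Hc_{\Tf}$. On the other side of the connection it reads $\Tf\subseteq\T^{\Hv}$, and can be checked one axiom at a time.

\begin{exa}[Purity is not enough]
Consider the axiom
\[ \ZZ[t]/(t^2)\to\ZZ[x,y]/(x^2,y^2),\qquad t\mapsto xy. \]
It is finite and split injective as a map of modules, and every reduced ring satisfies it. Yet it does not lie in $\T^{\Hv}$. Let $\tau$ be a nonzero nonunit of a valuation ring $V$. If $\tau^2$ divides $x^2$ and $y^2$ in $V$, then it divides $xy$. Hence the map to $V/\tau^2V$ given by $t\mapsto\tau$ has no extension.
\end{exa}

\subsection{Discrete valuations suffice}

We use Robinson's theorem \cite{Robinson}: the theory of algebraically closed fields with a nontrivial valuation is model complete, and it becomes complete once the characteristics of the field and of the residue field are specified.

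\begin{prop}[The doctrine of valuative logic]\label{prop:test}
For an axiom $\varphi\colon A\to B$, the following are equivalent:
\begin{enumerate}
\item $\varphi\in\T^{\Hv}$;
\item for every complete discrete valuation ring $W$, every nonzero nonunit $f\in W$ and every map $A\to W/fW$, there is an injective local map from $W$ to a valuation ring $V'$ such that $A\to V'/fV'$ extends along $\varphi$.
\end{enumerate}
\end{prop}
\begin{proof}
For $(1)\Rightarrow(2)$, take for $V'$ the integral closure of $W$ in an algebraic closure of $\Frac W$.

For $(2)\Rightarrow(1)$, fix presentations as in \eqref{eq:pres}. Let $\sigma$ be the following first-order sentence about a valued field, in which all variables range over the valuation ring:
\begin{quote}
for every nonzero nonunit $f$ and every tuple $a$ such that $f$ divides all the $h_i(a)$, there is a tuple $x$ such that $f$ divides all the $g_j(a,x)$.
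\end{quote}

Let $W_0$ be one of $\mathbb{Q}[[\tau]]$, $\mathbb{F}_p[[\tau]]$ and $\ZZ_p$. Let $K_0$ be an algebraic closure of $\Frac W_0$, with valuation ring $V_0$. We claim that $K_0$ satisfies $\sigma$. Any $f$ and $a$ as in $\sigma$ lie in the valuation ring $W$ of a finite extension of $\Frac W_0$. This is a complete discrete valuation ring, and $a$ defines a map $A\to W/fW$. By (2), a suitable tuple $x$ exists in some valuation ring $V'$ dominating $W$, and we may enlarge $V'$ so that it is algebraically closed. Embed $K_0$ in $\Frac V'$ over $\Frac W$. The valuation of a complete field extends uniquely to an algebraic extension, so $V'\cap K_0=V_0$. By model completeness, a suitable $x$ exists in $V_0$. This proves the claim.

These fields $K_0$ realise all pairs of characteristics. By completeness, $\sigma$ holds in every algebraically closed field with a nontrivial valuation.

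Now let $(V,I)\in\Hv$, and suppose first that $I\neq0$. Given $A\to V/I$, lift the generators of $A$ to a tuple $a$ in $V$. The finitely many elements $h_i(a)$ lie in $I$, so some nonzero $f\in I$ divides them all. The tuple $x$ provided by $\sigma$ defines the required extension $B\to V/I$.

Finally, suppose that $I=0$, and put $K=\Frac V$. Extend the $\tau$-adic valuation of $K(\tau)$ to an algebraic closure; the residue field is still $K$. The preimage $V^*$ of $V$ under the residue map is an algebraically closed valuation ring, and $V$ is its quotient by a nonzero ideal. The previous case applies.
\end{proof}

\section{Shamash's theorem up to integral closure}\label{sec:shamash}

To pass the test of Proposition~\ref{prop:test}, we must find a valuation for which $f$ divides a given list of equations. In this section we obtain one from finiteness of projective dimension. We argue by contradiction, computing one Euler characteristic in two ways.

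\subsection{The incidence hypersurface}

Let $k$ be a field, let $r\geq1$, and let $\Lambda$ be the localisation of $k[u_1,\dots,u_r]$ at the origin. Write $T_1,\dots,T_r$ for the homogeneous coordinates on $\PP^{r-1}_\Lambda$, and put
\[ H=\{u_1T_1+\dots+u_rT_r=0\}\subseteq\PP^{r-1}_\Lambda. \]
For a coherent sheaf $\Gc$ on $H$, define
\[ \lambda(\Gc)=\chi\bigl(K(u)\otimes_\Lambda\RG(H,\Gc)\bigr). \]

\begin{lem}[$\lambda$ is a difference]\label{lem:difference}
There is an integer-valued function $\mu$ on coherent sheaves on $H$, additive on short exact sequences, such that
\[ \lambda(\Gc)=\mu(\Gc)-\mu(\Gc(-1)). \]
\end{lem}
\begin{proof}
Let $\Pi=\PP^{r-1}_k\subseteq H$ be the fibre over $u=0$. On the chart $T_l\neq0$ the equation of $H$ eliminates $u_l$, so this chart is the spectrum of a localisation of the polynomial ring $k[u_j,T_j/T_l:j\neq l]$. Thus $H$ is regular of finite dimension, and $\Gc\otimes^{\mathrm L}_{\Oc_H}\Oc_\Pi$ has finitely many nonzero homology sheaves, all coherent on $\Pi$. We can therefore define an additive function by
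\[ \mu(\Gc)=\chi\bigl(\RG(H,\Gc\otimes^{\mathrm L}_{\Oc_H}\Oc_\Pi)\bigr). \]

On $\PP^{r-1}_\Lambda$, the Koszul complex on $u$ resolves $\Oc_\Pi$. Hence the homology sheaves of $K(u)\otimes_\Lambda\Oc_H$ are the Tor sheaves of $\Oc_\Pi$ and $\Oc_H$ over $\PP^{r-1}_\Lambda$. We can also compute these from the resolution $\Oc(-1)\to\Oc$ of $\Oc_H$, whose differential $\sum u_jT_j$ vanishes on $\Pi$. We find $\Oc_\Pi$ in degree $0$, $\Oc_\Pi(-1)$ in degree $1$, and nothing else. So there is an exact triangle on $H$,
\[ \Oc_\Pi(-1)[1]\longrightarrow K(u)\otimes_\Lambda\Oc_H\longrightarrow\Oc_\Pi. \]
Take the derived tensor product with $\Gc$, and then Euler characteristics.
\end{proof}

\subsection{Annihilators over a hypersurface}

We use two classical facts about a nonzero finitely generated module $M$ over a Noetherian local ring.
\begin{itemize}
\item[(a)] If $M$ has a finite free resolution $F$ and a nonzero annihilator, then $\sum_i(-1)^i\rk F_i=0$ (Auslander--Buchsbaum, \cite[Thm.~19.8]{Mat}).
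\item[(b)] If $s$ is a system of parameters for $M$, then $\chi(K(s)\otimes M)$ is the multiplicity of $(s)$ on $M$, and so it is positive (Serre, \cite[\S4.7]{BH}). When $\dim M=0$, the sequence $s$ is empty and this number is the length of $M$.
\end{itemize}

\begin{thm}\label{thm:hypersurface}
Let $(P,\fm,k)$ be a Noetherian local ring and $f\in\fm$ a nonzerodivisor. Let $M\neq0$ be a finitely generated $P/fP$-module of finite projective dimension over $P/fP$, and put $I=\ann_PM$. Then there is a local homomorphism from $P$ to a valuation ring $V'$ such that
\[ IV'=fV'\neq0. \]
In particular, $f$ is not in the integral closure of $\fm I$.
\end{thm}
\begin{proof}
The last assertion follows from the first, since an element integral over $\fm I$ maps into $\fm IV'\subsetneq fV'$.

If $I=fP$, take a valuation ring dominating the quotient of $P$ by a minimal prime; the nonzerodivisor $f$ does not lie in that prime. From now on assume that $I\neq fP$, and suppose for a contradiction that no $V'$ as in the statement exists.

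\smallskip
\emph{Step 1: we move the hypersurface.} Choose generators $g_1,\dots,g_r$ of $I$, and set
\[ P'=P[u_1,\dots,u_r]_{(\fm,u)},\quad w=f-\sum_ju_jg_j,\quad S=P'/wP',\quad M'=M\otimes_PP'. \]
Since $w\in IP'$, the module $M'$ is an $S$-module, and $S/\fm S$ is the ring $\Lambda$ of the previous subsection.

The sequence $u_1,\dots,u_r,w$ is regular in the Noetherian local ring $P'$, so it remains regular after a permutation. Thus $u$ is regular on $S$, with $S/uS=P/fP$. It is also regular on $M'$, with $M'/uM'=M$. Consequently the minimal free resolution $F$ of $M'$ over $S$ reduces modulo $u$ to the minimal free resolution of $M$ over $P/fP$. So $F$ is finite, and by (a)
\begin{equation}\label{eq:rank}
\sum_i(-1)^i\rk F_i=0.
\end{equation}

Let $s$ be a system of parameters for $M$ in $\fm$, so that $I+(s)$ is $\fm$-primary. Put
\[ E=F\otimes_SK(s). \]
This is a finite complex of finite free $S$-modules. Its homology is the Koszul homology of $s$ on $M'$, which is killed by a power of $\fm$. By (b),
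\begin{equation}\label{eq:positive}
\chi(K(u)\otimes_SE)=\chi(K(s)\otimes M)>0.
\end{equation}

\smallskip
\emph{Step 2: we blow up.} Let $\pi\colon Z\to\Spec S$ be the blow-up of $IS$, embedded in $\PP^{r-1}_S$ by $T_j\mapsto g_j$. It is an isomorphism away from the zero locus of $I$, and $\Oc_Z(1)$ is the invertible ideal $I\Oc_Z$. Let $Z_0$ be the zero locus of $\fm$ in $Z$, with its reduced structure. It is a closed subscheme of $\PP^{r-1}_\Lambda$.

We claim that $Z_0\subseteq H$. Let $z\in Z_0$ lie in the chart $T_l\neq0$. In $\Oc_{Z,z}$ the element $g_l$ is a nonzerodivisor generating $I\Oc_{Z,z}$, and the equation $w=0$ reads
\[ f=g_l\cdot\sum_ju_j\frac{T_j}{T_l}. \]
If $z\notin H$, the sum is a unit, so $f$ is also a nonzerodivisor generating $I\Oc_{Z,z}$. Let $V'$ be a valuation ring dominating the quotient of $\Oc_{Z,z}$ by a minimal prime. Then $IV'=fV'\neq0$, and $P\to V'$ is local because $z\in Z_0$. This contradicts our assumption. As $Z_0$ is reduced, the claim follows.

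\smallskip
\emph{Step 3: an Euler characteristic.} Let $\Ac$ be the abelian category of coherent sheaves on $Z$ with support in $Z_0$. For $\Gc\in\Ac$, put
\[ \lambda(\Gc)=\chi\bigl(K(u)\otimes_S\RG(Z,\Gc)\bigr). \]
The homology modules involved are finitely generated and killed by $u$ and by a power of $\fm$, so they have finite length. Thus $\lambda$ defines a homomorphism $K_0(\Ac)\to\ZZ$.

By d\'evissage, the inclusion of the coherent sheaves on $Z_0$ into $\Ac$ induces an isomorphism of Grothendieck groups, compatible with twisting. By Step 2, coherent sheaves on $Z_0$ are coherent sheaves on $H$, and on them our $\lambda$ agrees with that of Lemma~\ref{lem:difference}. We obtain a homomorphism $\mu\colon K_0(\Ac)\to\ZZ$ with
\begin{equation}\label{eq:difference}
\lambda(\delta)=\mu(\delta)-\mu(\delta(-1))\qquad\text{for all }\delta\in K_0(\Ac).
\end{equation}

At primes of $S$ not containing $\fm$, the finite free complex $E$ is exact, hence split exact. So the homology sheaves of $\pi^*E$ lie in $\Ac$. Let $\gamma\in K_0(\Ac)$ be their alternating sum. We compute $\lambda(\gamma)$ twice.

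\smallskip
\emph{Step 4: $\lambda(\gamma)=0$.} Tensor the exact sequence
\[ 0\to\Oc_Z(1)\to\Oc_Z\to\Oc_Z/I\Oc_Z\to0 \]
with $E$. This shows that $\gamma-\gamma(1)$ is the class of $F\otimes_S\mathcal K$, where $\mathcal K=K(s)\otimes_S\Oc_Z/I\Oc_Z$. The homology of $\mathcal K$ is killed by $I+(s)$, so $\mathcal K$ already has a class in $K_0(\Ac)$. Filtering $F$ by its terms and using \eqref{eq:rank}, we get
\[ \gamma-\gamma(1)=\Bigl(\sum_i(-1)^i\rk F_i\Bigr)[\mathcal K]=0. \]
Hence $\gamma(-1)=\gamma$, and \eqref{eq:difference} gives $\lambda(\gamma)=0$.

\smallskip
\emph{Step 5: $\lambda(\gamma)>0$.} By additivity and the projection formula,
\[ \lambda(\gamma)=\chi\bigl(K(u)\otimes_SE\otimes_S\RG(Z,\Oc_Z)\bigr). \]
Let $C$ be the cone of $S\to\RG(Z,\Oc_Z)$. Its total homology is finitely generated and supported on the zero locus of $I$. Therefore $C'=K(u)\otimes_SK(s)\otimes_SC$ has total homology of finite length. Filtering $F$ once more gives
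\[ \chi(K(u)\otimes_SE\otimes_SC)=\Bigl(\sum_i(-1)^i\rk F_i\Bigr)\chi(C')=0. \]
It follows that $\lambda(\gamma)=\chi(K(u)\otimes_SE)$, which is positive by \eqref{eq:positive}. This contradicts Step 4.
\end{proof}

\begin{rem}[Where the ingredients come from]
The equation $w=0$ defines a forcing algebra in the sense of Hochster \cite{Hoc}. Moving a hypersurface inside the annihilator of a module is the mechanism behind Avramov's support varieties \cite{Avr}. The use of rank zero in Steps 4 and 5 follows a familiar pattern from the theory of local Chern characters \cite{Roberts}. The argument was suggested by continuous closure \cite{Bre,EH}: over $\mathbb C$, an element lying deep enough in the integral closure of an ideal is a combination of its generators with continuous coefficients, which gives a continuous section of the forcing algebra.
\end{rem}

\section{Flat covers are valuative}\label{sec:points}

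We can now combine the two previous sections.

\subsection{New points of the fppf topos}

\begin{thm}\label{thm:main}
We have $\Tw\subseteq\T^{\Hv}$. Consequently, if $V$ is an algebraically closed valuation ring and $I\subsetneq V$ is an ideal, then every weak cover of $V/I$ has a retraction. In particular, $V/I$ is fppf-local.
\end{thm}
\begin{proof}
By the Galois connection and Lemma~\ref{lem:approx}, it suffices to prove the first assertion. Let $\varphi\colon A\to B$ be an axiom in $\Tw$, witnessed by a module $N$. We verify condition (2) of Proposition~\ref{prop:test}, so fix $W$, $f$ and $A\to W/fW$ as there.

Write $B\otimes_AW/fW=W[x]/\mathfrak b$. The $W[x]$-module $N\otimes_AW/fW$ is nonzero, finitely generated, killed by $\mathfrak b$, and flat over $W/fW$. Choose a maximal ideal $\fn$ in its support, let $M$ be its localisation at $\fn$, and put $P=W[x]_\fn$. Since $f\in\fn$, the map $W\to P$ is local. Moreover $f$ is a nonzerodivisor of $P$.

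Let $\kappa$ be the residue field of $W$. Both $M$ and $P/fP$ are flat over $W/fW$. Hence the minimal free resolution of $M$ over $P/fP$ remains a minimal free resolution after applying $-\otimes_{W/fW}\kappa$. The ring $P\otimes_W\kappa$ is a local ring of $\kappa[x]$, hence regular, so the resolution is finite.

Theorem~\ref{thm:hypersurface} now gives a local map from $P$ to a valuation ring $V'$ with
\[ \mathfrak bV'\subseteq(\ann_PM)V'=fV'\neq0. \]
The kernel of $W\to V'$ is a prime not containing $f$, hence zero. The induced map $W[x]/\mathfrak b\to V'/fV'$ provides the required extension.
\end{proof}

\begin{cor}[Exactness at valuation points]\label{cor:exact}
Let $J$ be a finitely generated ideal of a ring $R$, with induced morphism $i\colon\Fc_{R/J}\to\Fc_R$. Let $V$ be an $R$-algebra which is an algebraically closed valuation ring. Then the functor $F\mapsto(i_*F)(V)$ preserves epimorphisms, and $(\mathrm R^qi_*F)(V)=0$ for every abelian sheaf $F$ and every $q>0$.
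\end{cor}
\begin{proof}
By \eqref{eq:stalk}, the functor is $F\mapsto F(V/JV)$. If $JV=V$ it is constant at the terminal object. Otherwise it is a stalk functor, by Theorem~\ref{thm:main}. In both cases it preserves epimorphisms and is exact on abelian sheaves. Since $V$ is itself a point, evaluation at $V$ is exact, so $F\mapsto(\mathrm R^qi_*F)(V)$ is the $q$-th derived functor of an exact functor.
\end{proof}

The passage from flat covers to weak covers has an elementary meaning.

\begin{cor}[Common eigenvalues]
Let $(V,I)\in\Hv$, and let $X_1,\dots,X_r$ be commuting $n\times n$ matrices over $O=V/I$, with $n\geq1$. Any finite set of polynomials over $O$ which vanish at $(X_1,\dots,X_r)$ has a common zero in $O^r$.
\end{cor}
\begin{proof}
Let $B$ be the quotient of $O[x_1,\dots,x_r]$ by these polynomials. The matrices make $O^n$ a $B$-module, finitely presented by the columns of the matrices $x_j-X_j$. So $O\to B$ is a weak cover.
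\end{proof}

\begin{rem}[Eigenvalues without eigenvectors]
Blechschmidt \cite[\S21]{Ble} observes that common eigenvectors for commuting matrices would suffice to split finite flat algebras. Theorem~\ref{thm:main} cannot be proved in that way. For a nonzero nonunit $\tau\in V$, the matrices
\[ \begin{pmatrix}0&\tau\\0&0\end{pmatrix},\qquad\begin{pmatrix}0&0\\\tau&0\end{pmatrix} \]
commute over $V/\tau^2V$. A common unimodular eigenvector would reduce to a common eigenvector of the elementary matrices $E_{12}$ and $E_{21}$ over the residue field, and there is none.
\end{rem}

\subsection{Truncated discrete valuation rings}

The first part of the next statement is the lifting property in the form asked by de Jong \cite{dJa}.

\begin{cor}\label{cor:truncated}
Let $A$ be a quotient of a complete discrete valuation ring $W$, let $I\subsetneq A$ be an ideal, and let $B$ be an fppf $A/I$-algebra. Then there are a finite free $A$-algebra $D$ of positive rank and an $A$-algebra map $B\to D/ID$. Moreover:
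\begin{enumerate}
\item every fppf $\ZZ/p^n$-algebra maps to $\Oc_L/p^n$ for some finite extension $L$ of $\mathbb Q_p$;
\item if $k$ is algebraically closed of characteristic zero, every fppf algebra over $k[t]/(t^n)$ admits a $k$-algebra map to $k[s]/(s^{ne})$ with $t\mapsto s^e$, for some $e\geq1$.
\end{enumerate}
\end{cor}
\begin{proof}
Write $A/I=W/fW$, and let $V$ be the integral closure of $W$ in an algebraic closure of $\Frac W$. By Theorem~\ref{thm:main} there is a $W$-algebra map $B\to V/fV$. As $B$ is finitely presented, this map factors through $W'/fW'$, where $W'$ is the integral closure of $W$ in a finite extension. Since $W$ is complete, $W'$ is finite free over $W$ \cite[II, \S2]{Ser}. Take $D=W'\otimes_WA$. Statement (1) is the case $W=\ZZ_p$. Statement (2) is the case $W=k[[t]]$, together with Puiseux's theorem.
\end{proof}

\begin{rem}[Jets]
By (2), along a faithfully flat morphism of complex varieties every jet lifts after a substitution $t=s^e$, with no loss of precision. No condition on the singularities is needed.
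\end{rem}

\section{From points to covers}\label{sec:lifting}

In this last section we spread Theorem~\ref{thm:main} out over an arbitrary base. The method is the usual compactness argument on the limit of all blow-ups, which goes back to Zariski.

\subsection{Lifting after a blow-up}

Let $I=(f_1,\dots,f_n)$ be an ideal of a ring $A$. Put $X=\Spec A$, and let $U$ be the complement of $\Spec A/I$. An ideal is \emph{admissible} if it is finitely generated and contains a power of $I$. An \emph{admissible blow-up} is the blow-up of $X$ in such an ideal.

We use the flattening theorem of Raynaud and Gruson \cite[I, Thm.~5.2.2]{RG}: if $D$ is an $A$-algebra of finite type and $\Spec D$ is flat and of finite presentation over $U$, then its strict transform along some admissible blow-up $X'\to X$ is flat and of finite presentation over $X'$.

\begin{thm}[Flat covers lift after a blow-up]\label{thm:lifting}
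For every fppf $A/I$-algebra $B$, there are an admissible blow-up $X'\to X$, an fppf morphism $Y\to X'$, and a commutative diagram
\[\begin{tikzcd}
\Spec B \arrow[dr] & Y\otimes_AA/I \arrow[l,dashed] \arrow[d] \arrow[r,hook] & Y \arrow[d] \\
& \Spec A/I \arrow[r,hook] & X.
\end{tikzcd}\]
\end{thm}
\begin{proof}
Write $B=(A/I)[x_1,\dots,x_d]/(g_1,\dots,g_m)$ with $g_j\in A[x]$. Call an $X$-scheme $Y$ \emph{good} if a dashed arrow as above exists. Any scheme over a good scheme is good, and so is a disjoint union of good schemes. An affine scheme $\Spec D$ is good if and only if some $x\in D^d$ satisfies $g_j(x)\in ID$ for all $j$.

For a finite set $\Sigma$ of admissible ideals, let $X_\Sigma$ be the blow-up of their product. These quasi-compact separated schemes form a cofiltered system. Let $C_\Sigma\subseteq X_\Sigma$ be the set of points which are not in the image of any good $X_\Sigma$-scheme that is flat and of finite presentation. Such images are open, so $C_\Sigma$ is closed. If some $C_\Sigma$ is empty, finitely many of these images cover $X_\Sigma$, and the theorem follows.

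Suppose then that no $C_\Sigma$ is empty. By base change, the transition maps carry these sets into one another. They are compact Hausdorff in the constructible topology, and the transition maps are continuous for it. So there is a compatible family of points $\xi_\Sigma\in C_\Sigma$.

\smallskip
\emph{A valuation centred at the family.} If $A\to V$ is a map to a valuation ring with $IV\neq0$, every admissible ideal becomes invertible in $V$. Hence $\Spec V\to X$ lifts uniquely to each $X_\Sigma$. We say that $V$ is \emph{centred at $\xi$} if its closed point goes to $\xi_\Sigma$ for every $\Sigma$. By uniqueness of the lifts, this property passes in both directions along a local $A$-algebra map between two such valuation rings.

Let $O$ be the colimit of the local rings $\Oc_{X_\Sigma,\xi_\Sigma}$. Some $f\in\{f_1,\dots,f_n\}$ generates $I$ at $\xi_{\{I\}}$. It is then a nonzerodivisor in $\Oc_{X_\Sigma,\xi_\Sigma}$ whenever $I\in\Sigma$, so it is not nilpotent in $O$. Choose a prime of $O$ not containing $f$, and a valuation ring $V_1$ dominating the quotient. Then $IV_1=fV_1\neq0$, and $V_1$ is centred at $\xi$. The element $f$ is not a unit of $V_1$, because $\Spec A[1/f]$ is good and so does not contain $\xi_\emptyset$.

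Put $V_2=V_1/\bigcap_Nf^NV_1$. This is an $f$-adically separated valuation ring in which $f\neq0$. Let $\fq$ be the kernel of $A\to V_2$, put $V_3=V_2\cap\kappa(\fq)$, and let $V$ be a valuation ring of an algebraic closure of $\kappa(\fq)$ which dominates $V_3$. The local maps
\[ V_1\longrightarrow V_2\longleftarrow V_3\longrightarrow V \]
show that $V$ is centred at $\xi$. Moreover $IV=fV$ is a nonzero proper ideal, and every $s\in A\setminus\fq$ divides a power of $f$ in $V$.

\smallskip
\emph{A good scheme through the valuation.} By Theorem~\ref{thm:main}, there is $x\in V^d$ with $g_j(x)\in fV$ for all $j$. The $x_i$ are algebraic over $\kappa(\fq)$, so we can write $x_i=y_i/s$ with $s\in A\setminus\fq$ and each $y_i$ a root of a monic polynomial $F_i$ over $A$. The algebra
\[ A_1=A[Y_1,\dots,Y_d]/(F_1(Y_1),\dots,F_d(Y_d)) \]
is finite free over $A$, and maps to $V$ by $Y_i\mapsto y_i$. Choose $N$ with $f^N/s\in V$. Let $D$ be the $A_1$-subalgebra of $A_1[1/(sf)]$ generated by the elements
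\[ \frac{Y_i}{s},\qquad\frac{g_j(Y_1/s,\dots,Y_d/s)}{f},\qquad\frac{f_l}{f},\qquad\frac{f^N}{s}. \]
The map $A_1[1/(sf)]\to\Frac V$ sends all of them into $V$, so it restricts to a map $D\to V$. The first two families show that $\Spec D$ is good. The third shows that $ID=fD$, so the part of $\Spec D$ over $U$ is $\Spec D[1/f]$. The last generator shows that $D[1/f]=A_1[1/(sf)]$, which is flat and of finite presentation over $A$.

By the flattening theorem, there is an admissible ideal $\fa$ such that the strict transform $Y$ of $\Spec D$ is flat and of finite presentation over $X_{\{\fa\}}$. It is good, as it maps to $\Spec D$. Now $Y$ is the closed subscheme of $X_{\{\fa\}}\times_X\Spec D$ defined by the $\fa$-power torsion, and $V$ is a domain with $\fa V\neq0$. So the map from $\Spec V$ to this fibre product factors through $Y$. Hence $\xi_{\{\fa\}}$ lies in the image of $Y$, contradicting $\xi_{\{\fa\}}\in C_{\{\fa\}}$.
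\end{proof}

\begin{rem}
If $I$ contains a nonzerodivisor, then $X'\to X$ is surjective, and hence so is $Y\to X$. If $I$ is nilpotent, the empty scheme is an admissible blow-up and the statement is vacuous. In that case one should first write $A$ as a quotient of a domain, as in Corollary~\ref{cor:truncated}.
\end{rem}

\subsection{When there is nothing to blow up}

\begin{cor}[Flat covers lift over Pr\"ufer domains]\label{cor:prufer}
Let $A$ be a Pr\"ufer domain, $I\subseteq A$ any ideal, and $B$ an fppf $A/I$-algebra. Then there are an fppf $A$-algebra $D$ and an $A$-algebra map $B\to D/ID$.
\end{cor}
\begin{proof}
By \cite[8.10.5, 11.2.6]{EGA}, $B$ is the base change of an fppf algebra over $A/I_0$ for some finitely generated $I_0\subseteq I$. So we may assume that $I$ is finitely generated. If $I=0$, take $D=B$. Otherwise every admissible ideal is nonzero and finitely generated, hence invertible, and so $X'=X$ in Theorem~\ref{thm:lifting}. Take for $\Spec D$ the disjoint union of the members of a finite affine open cover of $Y$.
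\end{proof}

\end{document}
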